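\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm,times,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}\newtheorem{Rem}{Remark}

\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\TC}{{\rm TC}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\E}{{\mathbb E}}

\begin{document}

\title{An Elementary Proof of the Asymptotic Growth of the Number of Tree-Child Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fuchs, Yu, and Zhang (2021) proved that there are
\[
\Theta\left(n^{-2/3}e^{a_1(3n)^{1/3}}\left(\frac{12}{e^2}\right)^{n}n^{2n}\right)
\]
tree-child networks with $n$ leaves, where $a_1$ is the largest zero of the Airy function $\Ai$. We give a short, self-contained proof which uses only calculus and a coupling of two random walks. We sum the underlying counting sequence against the repeated integrals of $\Ai$ and obtain a closed form with a simple pole at $a_1$. Suitably normalized, the terms of this series are the return probabilities of a random walk. These are monotone, so their order can be read off from the pole.
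\end{abstract}

\section{Introduction}

Phylogenetic networks describe evolutionary histories in which lineages merge as well as split. Among their subclasses, the tree-child networks have received particular attention in enumeration, partly because their number involves a zero of the Airy function. The aim of this paper is to give a simple explanation of this fact.

A {\it phylogenetic network} with $n$ leaves is a finite directed acyclic graph without parallel edges which consists of
\begin{itemize}
\item[(i)] one {\it root}, with no parent and one child;
\item[(ii)] $n$ {\it leaves}, labeled $1,\ldots,n$, each with one parent and no child;
\item[(iii)] {\it tree nodes}, each with one parent and two children;
\item[(iv)] {\it reticulation nodes}, each with two parents and one child.
\end{itemize}

\begin{Def}
A tree-child network is a phylogenetic network in which each node other than a leaf has a tree node or a leaf among its children.
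\end{Def}

Let $\TC_n$ be the number of tree-child networks with $n$ leaves, up to label-preserving isomorphism, and let $\TC_{n,k}$ count those with $k$ reticulation nodes. McDiarmid et al.~\cite{DiSeWe} showed that $\TC_n=n^{2n}e^{\Oh(n)}$. Fuchs et al.~\cite{FuYuZh} sharpened this to the following result, which we are going to reprove.

\begin{thm}[\cite{FuYuZh}]\label{main-result}
Let $a_1=-2.338\ldots$ be the largest zero of the Airy function $\Ai$. Then, as $n\to\infty$,
\[
\TC_{n}=\Theta\left(n^{-2/3}e^{a_1(3n)^{1/3}}\left(\frac{12}{e^2}\right)^{n}n^{2n}\right).
\]
\end{thm}

We know of three earlier proofs. The one in \cite{FuYuZh} follows the method of Elvey Price et al.~\cite{EPFaWa}: the solution of a bivariate recurrence is squeezed between two approximate solutions, the required inequalities are checked with computer algebra, and a separate lattice path estimate covers the range where they do not apply. Pons Viver~\cite{Po} relates the recurrence to the area under a Brownian excursion by a change of measure, expands the Laplace transform of this area over the Airy zeros, and analyzes a double integral at a cubic saddle point whose leading contribution vanishes. Maci\'a and Stufler~\cite{MaSt} show that rescaled products of transfer matrices converge in operator norm to an Airy semigroup and then use its spectral gap. The last two papers prove more than Theorem~\ref{main-result}: they find the leading constant, with three correction terms in \cite{Po} and a full expansion in \cite{MaSt}.

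Our proof needs no approximate solutions, scaling limits, spectral theory or complex analysis. From the literature it takes only the following textbook facts; see \cite[Chapter 9]{DLMF}.
\begin{equation}\label{airy}
\begin{gathered}
\Ai''(x)=x\Ai(x),\qquad \Ai(a_1)=0<\Ai'(a_1),\qquad \Ai(x)>0\ \text{ for } x>a_1,\\
\Ai(x),\ \Ai'(x)=\Oh(e^{-x})\ \text{ as } x\to\infty.
\end{gathered}
\end{equation}

Here is a sketch. First, $\TC_n=\Theta(n!\,w_{n-1})$, where $w_n$ counts certain weighted Dyck paths. Next, if $A_\ell$ denotes the $\ell$-th repeated integral of $\Ai$, then
\begin{equation}\label{series}
\sum_{n\geq 0}\frac{w_n}{4^n}A_{3n+1}(x)=\frac{2}{\Ai(x)}\int_x^\infty\Ai(s)^2\dd s,\qquad (a_1<x\leq 0).
\end{equation}
Since $A_{3n+1}(x)$ has order $e^{-x(3n)^{1/3}}/(3^nn!)$, the simple pole of the right-hand side at $a_1$ says that Theorem~\ref{main-result} holds on average. Finally, a normalization of $w_n$ is monotone, which lets us pass from averages to single terms.

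The first step is in substance that of \cite{FuYuZh}, and our path weights correspond to the recurrence of Pons and Batle~\cite{PoBa}. The closest precedent for the other steps is Section~6 of \cite{MaSt}. There, an exact solution of the transposed recurrence is built from moments of the Airy function and, combined with the semigroup analysis, gives the value of the leading constant. Lemma~\ref{harmonic} below is a solution of this kind, and we claim no priority for it. Our random walk is a Doob transform; random walks have also been used to analyze bivariate recurrences by Elvey Price et al.~\cite{EPFaLoWa}. The log-concavity, coupling and Tauberian arguments which we use are standard techniques. What is new, to our knowledge, is that (\ref{series}) and the monotonicity of the return probabilities can replace the whole asymptotic analysis of the recurrence.

The three steps occupy Sections~\ref{sec-paths}, \ref{sec-series} and~\ref{sec-walk}. Section~\ref{con} contains some closing comments.

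\section{From Tree-Child Networks to Weighted Dyck Paths}\label{sec-paths}

In this section, we give a condensed version of the combinatorial reduction from \cite{FuYuZh}.

Consider a tree-child network with $n$ leaves and $k$ reticulation nodes. Counting edges by their heads and by their tails shows that it has $n+k-1$ tree nodes. By the tree-child property, the parents of the reticulation nodes are $2k$ distinct tree nodes. The other $n-k-1$ tree nodes are called {\it free}. In particular, $k\leq n-1$. Also, every node can be reached from a leaf by repeatedly moving to the unique parent, so the network has no non-trivial automorphism.

\begin{lmm}\label{maximal}
We have $\TC_{n,n-1}\leq\TC_n\leq 2\,\TC_{n,n-1}$.
\end{lmm}
\begin{proof}
Let $k\leq n-2$. Take a network counted by $\TC_{n,k}$ and one of the at least two edges which leave a free node. Subdivide this edge by a node $v$, subdivide the edge leaving the root by a node $u$, and add the edge $u\to v$. The result is a tree-child network with $k+1$ reticulation nodes. It determines the original network and the chosen edge, since $u$ is the child of the root and $v$ is the only reticulation child of $u$. Thus, $2\,\TC_{n,k}\leq\TC_{n,k+1}$, and summing a geometric series gives the claim.
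\end{proof}

We next introduce the paths. Their up-steps are drawn twice as wide as their down-steps.

\begin{Def}
A path starts at $(0,0)$ and consists of up-steps $(\ell,m)\to(\ell+2,m+1)$ of weight $\ell+1$ and down-steps $(\ell,m)\to(\ell+1,m-1)$ of weight $1$. Its weight is the product of the weights of its steps. We denote by $w_n$ the total weight of the paths which end at $(3n,0)$ and whose height $m$ is never negative.
\end{Def}

For example, $w_0=w_1=1$, $w_2=1\cdot 3+1\cdot 4=7$ and $w_3=106$.

\begin{pro}\label{bijection}
We have $\TC_{n+1,n}=(n+1)!\,w_n$.
\end{pro}
\begin{proof}
Call an ordering of the $3n$ letters $\alpha_i,\beta_i,\gamma_i$ ($1\leq i\leq n$) a {\it word} if it contains $\beta_1\cdots\beta_n$, $\gamma_1\cdots\gamma_n$ and each $\alpha_i\beta_i\gamma_i$ as subsequences. Deleting the $\alpha$'s from a word and reading the $\beta$'s as up-steps and the $\gamma$'s as down-steps gives a path as in the definition of $w_n$. To obtain all words with a given path, insert $\alpha_1,\ldots,\alpha_n$ in this order. If the $i$-th up-step starts at abscissa $\ell$, then exactly $\ell$ letters precede $\beta_i$ when $\alpha_i$ is inserted: two for each earlier up-step and one for each earlier down-step. So, $\alpha_i$ has $\ell+1$ possible positions, and there are $w_n$ words.

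Now, take a network counted by $\TC_{n+1,n}$. It has no free node, so deleting the edges into reticulation nodes splits it into $n+1$ directed chains, each leading from the root or a reticulation node to a leaf. We traverse these chains one at a time, beginning with that of the root. A reticulation node joins a first-in-first-out queue as soon as both of its parents have been visited, and after each leaf we continue with the chain of the next node in the queue. Every node gets visited, since otherwise, by acyclicity, some unvisited node would have only visited parents, which the procedure excludes. Name the $i$-th visited reticulation node $\gamma_i$ and its parents, in the order of their visits, $\alpha_i$ and $\beta_i$. The order of the visits then gives a word and a permutation of the $n+1$ leaf labels.

Conversely, given a word and a permutation, cut the word in front of each $\gamma_i$. Put the root in front of the first piece and a leaf behind every piece, labeled according to the permutation. Turn each piece into a chain and add the edges $\alpha_i\to\gamma_i$ and $\beta_i\to\gamma_i$. All edges point to the right, and the successor of a node in its chain is never a reticulation node, so this is a tree-child network. Its traversal runs from left to right, because the $\beta_i$ appear in order and $\beta_i$ precedes $\gamma_i$. Hence, the two constructions are inverse to each other.
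\end{proof}

\section{Repeated Integrals of the Airy Function and a Series for the Paths}\label{sec-series}

In this section, we prove (\ref{series}). All functions are considered on $[a_1,\infty)$ and all integrands decay exponentially by (\ref{airy}). Write $(If)(x):=\int_x^\infty f(s)\dd s$, so that
\begin{equation}\label{cauchy}
(I^{m+1}f)(x)=\int_0^\infty\frac{s^m}{m!}f(x+s)\dd s,\qquad (m\geq 0).
\end{equation}
Set $A_\ell:=I^\ell\Ai$ for $\ell\geq 0$ and
\[
G:=I(\Ai^2)=(\Ai')^2-x\Ai^2,
\]
where the last equality is checked by differentiation. Applying $I$ repeatedly to the Airy equation and using $I(xf)=xIf+I^2f$, we obtain
\begin{equation}\label{three-term}
A_\ell''=xA_\ell+\ell A_{\ell+1},\qquad(\ell\geq 0).
\end{equation}
This relation yields the asymptotics of $A_\ell$. For $x>a_1$, put $r_\ell:=-A_\ell'/A_\ell$. If $\ell\geq 1$, then $r_\ell=A_{\ell-1}/A_\ell>0$, and $r_\ell$ extends continuously to $a_1$.

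\begin{lmm}\label{ratios}
The quantity $r_\ell(x)$ is non-decreasing in $x$ and in $\ell$. Moreover, uniformly for $a_1\leq x\leq 0$, we have $r_\ell(x)=\ell^{1/3}+\Oh(\ell^{-1/3})$ and
\begin{equation}\label{asymp-A}
A_{3n+1}(x)\sim\frac{A_1(0)}{3^nn!}e^{-x(3n)^{1/3}}.
\end{equation}
\end{lmm}
\begin{proof}
Monotonicity in $x$ follows by induction from $r_0'=G/\Ai^2>0$ and
\[
\frac{1}{r_{\ell+1}(x)}=\int_0^\infty\frac{A_\ell(x+s)}{A_\ell(x)}\dd s=\int_0^\infty\exp\left(-\int_0^s r_\ell(x+u)\dd u\right)\dd s.
\]
Monotonicity in $\ell$ then follows from $0\leq r_{\ell+1}'=r_{\ell+1}(r_{\ell+1}-r_\ell)$.

For $\ell\geq 2$, dividing (\ref{three-term}) by $A_\ell$ gives $r_{\ell-1}r_\ell=x+\ell/r_{\ell+1}$. Thus, for $\ell\geq 3$,
\[
x+\frac{\ell-1}{r_\ell}=r_{\ell-2}r_{\ell-1}\leq r_\ell^2\leq r_\ell r_{\ell+1}=x+\frac{\ell+1}{r_{\ell+2}}\leq x+\frac{\ell+1}{r_\ell},
\]
that is, $|r_\ell^3-xr_\ell-\ell|\leq 1$. For $a_1\leq x\leq 0$, this shows first that $r_\ell^3\leq\ell+1$ and then that $r_\ell^3=\ell+\Oh(\ell^{1/3})$, which gives the estimate for $r_\ell$.

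Finally, (\ref{three-term}) at $x=0$ reads $A_{\ell-2}(0)=\ell A_{\ell+1}(0)$, so $A_{3n+1}(0)=A_1(0)/(3^nn!)$. Now, (\ref{asymp-A}) follows from $A_\ell(x)=A_\ell(0)\exp\int_x^0r_\ell(s)\dd s$.
\end{proof}

The link with the paths is provided by the non-negative functions
\[
H_{\ell,m}:=I^{m+1}(\Ai\cdot A_\ell),\qquad(\ell\geq 0,\ m\geq -1).
\]

\begin{lmm}\label{harmonic}
For $\ell,m\geq 0$, we have
\begin{equation}\label{rec-H}
2H_{\ell,m}=H_{\ell+1,m-1}+(\ell+1)H_{\ell+2,m+1}.
\end{equation}
\end{lmm}
\begin{proof}
By the Airy equation, (\ref{three-term}) and $A_{\ell+1}'=-A_\ell$,
\begin{align*}
(\Ai\cdot A_{\ell+1})''+(\ell+1)\Ai\cdot A_{\ell+2}
&=2\Ai'\cdot A_{\ell+1}'+\Ai\cdot\bigl(A_{\ell+1}''+xA_{\ell+1}+(\ell+1)A_{\ell+2}\bigr)\\
&=2\Ai'\cdot A_{\ell+1}'+2\Ai\cdot A_{\ell+1}''=-2(\Ai\cdot A_\ell)'.
\end{align*}
Now, apply $I^{m+2}$ and use $I(f')=-f$.
\end{proof}

The two terms on the right of (\ref{rec-H}) correspond to the two steps leaving $(\ell,m)$, with the correct weights. Iterating therefore generates the paths.

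\begin{pro}\label{pro-series}
The identity (\ref{series}) holds.
\end{pro}
\begin{proof}
Start from $G=H_{0,0}$ and apply (\ref{rec-H}) in $t$ rounds, each time to all terms with $m\geq 0$. A path which reaches height $-1$ for the first time does so by a down-step from some point $(3n,0)$, and $H_{3n+1,-1}=\Ai\cdot A_{3n+1}$. Hence,
\begin{equation}\label{truncated}
G=\frac{\Ai}{2}\sum_{0\leq n<t/2}\frac{w_n}{4^n}A_{3n+1}+R_t,
\end{equation}
where $R_t$ is a linear combination, with positive constant coefficients, of functions $H_{\ell,m}$ with $\ell\geq t$ and $m\geq 0$. In particular, $0\leq R_t\leq G$.

It remains to show that $R_t(x)\to 0$ for $a_1<x\leq 0$. Fix $z$ with $a_1<z<x$. By Lemma~\ref{ratios}, for $\ell\geq t$, the logarithmic derivative of $\Ai\cdot A_\ell$ is at most $-r_0(z)-r_t(z)$ on $[z,\infty)$. Thus, for $s\geq 0$,
\[
(\Ai\cdot A_\ell)(x+s)\leq\epsilon_t\,(\Ai\cdot A_\ell)(z+s),\qquad\text{where}\quad\epsilon_t:=e^{-(x-z)(r_0(z)+r_t(z))}\to 0.
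\]
By (\ref{cauchy}), this gives $R_t(x)\leq\epsilon_tR_t(z)\leq\epsilon_tG(z)\to 0$.
\end{proof}

\section{A Random Walk and Proof of Theorem~\ref{main-result}}\label{sec-walk}

We now use (\ref{rec-H}) at $x=a_1$. The numbers $h_{\ell,m}:=H_{\ell,m}(a_1)$ are positive for $m\geq 0$ and vanish for $m=-1$. Consider the random walk which starts at $(0,0)$ and, from $(\ell,m)$, takes the down-step and the up-step with the respective probabilities
\[
q_{\ell,m}:=\frac{h_{\ell+1,m-1}}{2h_{\ell,m}}\qquad\text{and}\qquad 1-q_{\ell,m}=\frac{(\ell+1)h_{\ell+2,m+1}}{2h_{\ell,m}}.
\]
Since $q_{\ell,0}=0$, its height is never negative. The factors $h_{\ell,m}$ telescope along every path, so the probability of being at height $0$ after $2n$ steps is
\begin{equation}\label{def-p}
p_n=\frac{w_n}{4^n}\cdot\frac{h_{3n,0}}{h_{0,0}}.
\end{equation}
At a given height, down-steps become less likely as the walk moves to the right.

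\begin{lmm}\label{q-monotone}
For $\ell,m\geq 0$, we have $q_{\ell+1,m}\leq q_{\ell,m}$.
\end{lmm}
\begin{proof}
We first check that $\varphi:=(x-a_1)\Ai'/\Ai$ is non-increasing on $(a_1,\infty)$. The function
\[
\Ai^2\cdot\varphi'=\Ai\cdot\Ai'-(x-a_1)G
\]
vanishes at $a_1$ and at infinity, and its derivative is $(3x-a_1)\Ai^2$. So, it first decreases and then increases, and is therefore negative.

Now, fix $m\geq 1$ and let $\E_\ell$ denote expectation with respect to the probability density on $(a_1,\infty)$ which is proportional to $(x-a_1)^{m-1}\Ai(x)A_{\ell+1}(x)$. By (\ref{cauchy}) and integration by parts,
\[
h_{\ell,m}=\int_{a_1}^\infty\left(\frac{(x-a_1)^m}{m!}\Ai(x)\right)'A_{\ell+1}(x)\dd x=h_{\ell+1,m-1}\left(1+\frac{\E_\ell[\varphi]}{m}\right).
\]
So, it suffices to show that $\E_{\ell+1}[\varphi]\geq\E_\ell[\varphi]$. We have $\E_{\ell+1}[\varphi]=\E_\ell[\varphi f]/\E_\ell[f]$ with $f:=1/r_{\ell+2}$, which is non-increasing by Lemma~\ref{ratios}. The claim is thus Chebyshev's inequality $\E_\ell[\varphi f]\geq\E_\ell[\varphi]\,\E_\ell[f]$, obtained by averaging $(\varphi(x)-\varphi(z))(f(x)-f(z))\geq 0$ over independent $x$ and $z$.
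\end{proof}

\begin{pro}\label{p-monotone}
For $n\geq 0$, we have $p_{n+1}\leq p_n$.
\end{pro}
\begin{proof}
Take two copies of the walk and give the second a head start of two steps. From then on, move them together: in each round, draw one uniform random number from $(0,1)$ and let each copy step down if and only if this number is below its current value of $q_{\ell,m}$.

The height of the second copy minus that of the first is even, is initially non-negative, and changes by at most $2$ in a round. A walk at height $m$ after $t$ steps has abscissa $(3t+m)/2$. So, whenever the heights agree, the second copy is three units to the right of the first, and by Lemma~\ref{q-monotone} it steps down only if the first does. Hence, the second copy is never lower than the first. If it is at height $0$ after $2n+2$ steps, then so is the first after $2n$ steps.
\end{proof}

It remains to combine Propositions~\ref{pro-series} and~\ref{p-monotone}.

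\begin{proof}[Proof of Theorem~\ref{main-result}]
We first rewrite (\ref{series}) in terms of $p_n$. Since $\Ai(a_1+s)=\Ai'(a_1)s+\Oh(s^2)$ for all $s\geq 0$, we get from (\ref{cauchy}) and Lemma~\ref{ratios} that
\[
h_{3n,0}=\Ai'(a_1)A_{3n+2}(a_1)+\Oh\left(A_{3n+3}(a_1)\right)\sim\Ai'(a_1)(3n)^{-1/3}A_{3n+1}(a_1).
\]
Also, $h_{0,0}=G(a_1)=\Ai'(a_1)^2$. Thus, by (\ref{def-p}) and (\ref{asymp-A}), as $n\to\infty$,
\begin{equation}\label{term}
\frac{w_n}{4^n}A_{3n+1}(a_1+y)\sim\Ai'(a_1)(3n)^{1/3}p_ne^{-y(3n)^{1/3}},
\end{equation}
uniformly for $0\leq y\leq|a_1|$. By (\ref{series}), the sum of the left-hand sides is asymptotic to $2\Ai'(a_1)/y$ as $y\downarrow 0$. Any fixed number of terms stays bounded in this limit, and therefore
\begin{equation}\label{abel}
S(y):=\sum_{j\geq 1}(3j)^{1/3}p_je^{-y(3j)^{1/3}}\sim\frac{2}{y},\qquad(y\downarrow 0).
\end{equation}

Next, we show that $p_n=\Theta(1/n)$. Take $y=n^{-1/3}$ and keep only the terms with $j\leq n$. By Proposition~\ref{p-monotone}, this gives $S(n^{-1/3})=\Omega(n^{4/3}p_n)$, so $p_n=\Oh(1/n)$ by (\ref{abel}). Consequently, there is a constant $C$ such that $\sum_{j\leq n}(3j)^{1/3}p_j\leq Cn^{1/3}$ for all $n$. Now, take $y=1/(Cn^{1/3})$. Then, the terms with $j\leq n$ contribute at most $1/y$ to (\ref{abel}). Using Proposition~\ref{p-monotone} again, we obtain for large $n$ that
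\[
\frac{Cn^{1/3}}{2}=\frac{1}{2y}\leq p_n\sum_{j>n}(3j)^{1/3}e^{-(3j/n)^{1/3}/C}=\Oh\left(n^{4/3}p_n\right),
\]
where the last step holds because the exponential is $\Oh((n/j)^{5/3})$. Hence, $p_n=\Omega(1/n)$.

Finally, (\ref{term}) with $y=0$ and (\ref{asymp-A}) with $x=a_1$ give
\[
w_n=\Theta\left(n^{-2/3}e^{a_1(3n)^{1/3}}12^nn!\right).
\]
By Lemma~\ref{maximal} and Proposition~\ref{bijection}, we have $\TC_n=\Theta(n!\,w_{n-1})$. The theorem follows, since $n!\,(n-1)!\sim2\pi(n/e)^{2n}$ by Stirling's formula.
\end{proof}

\begin{Rem}\label{constant}
The leading constant can also be read off from (\ref{abel}). By Karamata's theorem \cite[Section XIII.5]{Fe}, a positive measure $\mu$ on $[0,\infty)$ whose Laplace transform is asymptotic to $c/y$ as $y\downarrow0$ satisfies $\mu([0,T])\sim cT$ as $T\to\infty$. Thus, $\sum_{j\leq n}(3j)^{1/3}p_j\sim 2(3n)^{1/3}$. Applying Proposition~\ref{p-monotone} on the ranges $n/\lambda<j\leq n$ and $n<j\leq\lambda n$ and letting $\lambda\downarrow 1$, we get $p_n\sim 2/(3n)$. With the classical value $A_1(0)=1/3$, this yields
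\[
\TC_{n,n-1}\sim\pi\Ai'(a_1)(3n)^{-2/3}e^{a_1(3n)^{1/3}}\left(\frac{12}{e^2}\right)^{n}n^{2n},
\]
in agreement with \cite{MaSt,Po}. The constant for $\TC_n$ then follows from the relation $\TC_n\sim\sqrt{e}\,\TC_{n,n-1}$ of Chang et al.~\cite{ChFuLiWaYu}.
\end{Rem}

\section{Conclusion}\label{con}

We derived the theorem of \cite{FuYuZh} by using the exact relation (\ref{rec-H}) twice: for $x>a_1$ it sums a series, and for $x=a_1$ it defines a random walk. Each factor in the growth of $w_n$ has a visible source. The factor $4^n$ comes from the $2$ in (\ref{rec-H}), the factor $3^nn!\,e^{a_1(3n)^{1/3}}$ is the order of $1/A_{3n+1}(a_1)$, and the power $n^{-2/3}$ reflects that $a_1$ is a simple zero of $\Ai$.

The argument has two limitations. First, monotonicity alone does not give the correction terms found in \cite{MaSt,Po}. Second, it rests on an exact solution of the transposed recurrence, which the method of \cite{EPFaWa} does not need. It would be interesting to know whether similar solutions exist for the relaxed and compacted binary trees of \cite{EPFaWa} or for the $d$-combining tree-child networks of \cite{ChFuLiWaYu}.

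\end{document}
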